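\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NMix}{NMix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\id}{id}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\too}{\longrightarrow}

\title[Integral Artin motives and solvable Gassmann triples]{Integral Artin motives \\ and solvable Gassmann triples}
\author{Claude}
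\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite separable field extensions have the same integral Artin motive exactly when their permutation lattices $\bbZ[G/H]$ and $\bbZ[G/K]$ are isomorphic. The examples of this in the literature, with $H$ and $K$ not conjugate, all derive from Scott's example in $\PSL_2(\bbF_{29})$. We settle the solvable case. Such pairs exist in metabelian supersolvable groups, in groups of odd order, and in groups of order $p^aq^b$ for any two distinct primes. We also determine all the finite groups $P$ such that no extension of $P$ by a finite nilpotent group contains such a pair: they are the Dedekind groups without elements of order $8$. As an application, we obtain non-isomorphic solvable number fields with the same (noncommutative) integral motive and the same id\`ele class group.
\end{abstract}

\maketitle

\section{Introduction}

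\subsection*{Artin motives}
Let $k$ be a field, $E/k$ a finite Galois extension with group $G$, and $l=E^H$ an intermediate field. Galois theory recovers the extension $l/k$ from the $G$-set $G/H$. The motive of $l$ retains only the linearization of this $G$-set. With rational coefficients this is the representation $\bbQ[G/H]$, and with integral coefficients it is the lattice $\bbZ[G/H]$. The same is true of the noncommutative motive $U(l)$; see \cite{MT,TV} and Proposition \ref{prop:dictionary} below. Since $\bbZ[G/H]$ is also the character lattice of the Weil restriction $R_{l/k}\bbG_m$, asking whether $l$ is determined by its integral motive amounts to asking whether it is determined by its multiplicative group, regarded as a $k$-torus.

\subsection*{Gassmann triples}
A {\em Gassmann triple} $(G,H,K)$ consists of a finite group and two non-conjugate subgroups such that $\bbQ[G/H]\simeq\bbQ[G/K]$. These triples account for all the pairs of non-isomorphic number fields with the same zeta function; see \cite{Perlis}. They are plentiful, even among $p$-groups. De Smit and Lenstra \cite{dSL} determined the indices which occur in solvable groups.

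\subsection*{Integral Gassmann triples}
A Gassmann triple is called {\em integral} if the $\bbZ[G]$-modules $\bbZ[G/H]$ and $\bbZ[G/K]$ are isomorphic. Scott \cite{Scott} found one, with $G=\PSL_2(\bbF_{29})$ and $H\simeq K\simeq A_5$. Prasad \cite{Prasad} used it to construct number fields with the same id\`ele class group and curves with the same unpolarized Jacobian. Further applications appear in \cite{AKMS,KLMRS,Phagan}.

Examples have remained scarce. As recorded in \cite[\S3]{Sutherland} and \cite[\S1.2]{Phagan}, the known ones all come from Scott's, and in each of them $\PSL_2(\bbF_{29})$ is a quotient of a subgroup of $G$. Sutherland \cite[\S1]{Sutherland} leaves open whether Scott's triple is an isolated case. The weaker condition that $\bbZ_p[G/H]\simeq\bbZ_p[G/K]$ for every prime $p$ is better understood, thanks to the work of Scott \cite{Scott}, Guralnick--Weiss \cite{GW} and Sutherland \cite{Sutherland}. It can be tested by counting fixed points, but it does not imply that the two lattices are isomorphic; see \cite[\S4]{Sutherland}. To the best of our knowledge, it was not known whether a solvable group can contain an integral Gassmann triple. Equivalently: {\em is a solvable field extension determined by its integral motive?}

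\smallskip

In this article we show that the answer is negative, and we find the exact condition, on the quotient of $G$ by a nilpotent normal subgroup, under which it becomes positive. Both results come from studying the reductions, modulo different primes, of a single unit of an integral group ring.

\section{Statement of results}

\subsection*{Solvable integral Gassmann triples}
\begin{definition}
A finite group $G$ is called {\em rigid} if any two subgroups $H,K\subset G$ with $\bbZ[G/H]\simeq\bbZ[G/K]$ are conjugate.
\end{definition}

\begin{theorem}\label{thm:examples}
There exist non-rigid groups of each of the following kinds:
\begin{itemize}
\item[(i)] a metabelian group of order $8\cdot 3^6\cdot 5^6$;
\item[(ii)] a metabelian and supersolvable group of order $8\cdot 17^6\cdot 41^6$;
\item[(iii)] for any two distinct primes $p$ and $q$, a group of derived length at most three whose order is of the form $p^aq^b$.
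\end{itemize}
In particular, there exist non-rigid groups of odd order.
\end{theorem}

The groups and subgroups are explicit, and no computer calculation is involved. In item (i), the two subgroups are isomorphic to $(\bbZ/15)^2$ and have index $405000$. The isomorphism between the two lattices is built out of a power of the unit $1+\sqrt{2}$.

\begin{remark}
If $(G,H,K)$ is an integral Gassmann triple, the $2^r$ subgroups of $G^r$ which are products of copies of $H$ and $K$ are pairwise non-conjugate and have isomorphic permutation lattices. Hence arbitrarily large families occur in metabelian supersolvable groups, and in groups of order $p^aq^b$.
\end{remark}

\subsection*{Classification}
Recall that a group is called {\em Dedekind} if all its subgroups are normal. Our main result is the following:

\begin{theorem}\label{thm:main}
For a finite group $P$, the following conditions are equivalent:
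\begin{itemize}
\item[(i)] The group $P$ is Dedekind and has no element of order $8$.
\item[(ii)] Every finite group $G$ which has a nilpotent normal subgroup $V$ with $G/V\simeq P$ is rigid.
\end{itemize}
\end{theorem}

Taking for $V$ the whole group, or the commutator subgroup, we obtain:

\begin{corollary}\label{cor:rigid}
Finite nilpotent groups are rigid. So is every finite group $G$ such that $[G,G]$ is nilpotent and $G/[G,G]$ has no element of order $8$. In particular, a metabelian or supersolvable group whose order is not divisible by $8$ is rigid.
\end{corollary}

Corollary \ref{cor:rigid} shows that Theorem \ref{thm:examples} is sharp in three respects. The factor $8$ in items (i)--(ii) is necessary. Two primes are needed in item (iii). Finally, when these primes are odd, the derived length cannot be lowered to two.

\begin{remark}\label{rk:global}
The dichotomy of Theorem \ref{thm:main} cannot be detected one prime at a time. Indeed, {\em every} non-trivial finite group $P$ has an extension by a nilpotent group which contains non-conjugate subgroups $H,K$ with $\bbZ_p[G/H]\simeq\bbZ_p[G/K]$ for all $p$; see Remark \ref{rk:local}.
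\end{remark}

\subsection*{Applications to motives}
Let $U(l)\in\NMix(k)$ be the noncommutative mixed motive of a finite separable extension $l/k$; see \S\ref{sub:motives}. The following dictionary is essentially known (compare \cite{MT,TV}); we include the short proof.

\begin{proposition}\label{prop:dictionary}
Let $E/k$ be a finite Galois extension with group $G$, and let $l=E^H$ and $l'=E^K$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] The $\bbZ[G]$-modules $\bbZ[G/H]$ and $\bbZ[G/K]$ are isomorphic.
\item[(ii)] The noncommutative motives $U(l)$ and $U(l')$ are isomorphic.
\item[(iii)] The integral Chow motives of $\mathrm{Spec}(l)$ and $\mathrm{Spec}(l')$ are isomorphic.
\item[(iv)] The $k$-tori $R_{l/k}\bbG_m$ and $R_{l'/k}\bbG_m$ are isomorphic.
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor:fields}
Let $k$ be a field.
\begin{itemize}
\item[(i)] Let $l/k$ be a finite separable extension. Assume that the Galois group of its normal closure has a nilpotent normal subgroup whose quotient is Dedekind and has no element of order $8$. Then every finite separable extension $l'/k$ with $U(l')\simeq U(l)$ is $k$-isomorphic to $l$.
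\item[(ii)] Assume that $k$ is a global field, and let $G$ be one of the groups of Theorem \ref{thm:examples}. Then there exists a Galois extension of $k$ with group $G$ having two subextensions $l,l'$ which are not $k$-isomorphic and satisfy $U(l)\simeq U(l')$. Their id\`ele class groups are isomorphic, and there is an equivalence of spectra $K(\cA\otimes_k l)\simeq K(\cA\otimes_k l')$ for every dg category $\cA$ over $k$.
\end{itemize}
\end{corollary}

\section{Preliminaries}

\subsection{Notations}
All groups denoted by $G$, $P$, $\Pi$, $\Gamma$ are finite. A {\em section} of a group is a quotient of a subgroup. We write $C_n$ for the cyclic group of order $n$, and $Q_8$ for the quaternion group. Given a nilpotent group $V$ and a prime $p$, we write $V=V_p\times V_{p'}$, where $V_p$ is the Sylow $p$-subgroup. Given an element $u=\sum_a u_a a$ of an integral group ring, we put
$$u^\ast:=\sum_a u_a a^{-1}\qquad\text{and}\qquad\mathrm{supp}_p(u):=\{a\,|\,u_a\not\equiv 0 \bmod p\}\,.$$
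Note that $\mathrm{supp}_p(u)$ is non-empty when $u$ is a unit.

\subsection{Classical results}\label{sub:classical}
We will use the following four theorems.
\begin{itemize}
\item[(a)] (Dedekind; see \cite[5.3.7]{Robinson}) A finite Dedekind group is either abelian, or the product of $Q_8\times C_2^n$ with an abelian group of odd order.
\item[(b)] (Schur--Zassenhaus; see \cite[9.1.2]{Robinson}) A normal Sylow subgroup of a finite group has a complement, and any two complements are conjugate by an element of this Sylow subgroup.
\item[(c)] (Higman \cite{Higman}) If $A$ is finite abelian of exponent dividing $4$, or if $A=Q_8\times C_2^n$, then every unit of $\bbZ[A]$ is of the form $\pm a$ with $a\in A$.
\item[(d)] (Strong approximation; see \cite[Thm.~7.12]{PR}) Let $B$ be a finite dimensional semi-simple $\bbQ$-algebra, none of whose simple factors is a totally definite quaternion algebra. Let $\SL_1(B)$ be the algebraic $\bbQ$-group of elements of reduced norm one in each simple factor. Then the rational points of $\SL_1(B)$ are dense in its points over the finite ad\`eles.
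\end{itemize}

\subsection{Noncommutative motives}\label{sub:motives}
We refer to \cite[\S4]{Tabuada} for the universal additive invariant $U$ of dg categories over $k$, and for the category $\NMix(k)$ generated by the motives of the smooth proper dg categories. We need three facts which are recalled there. The functor $U$ is symmetric monoidal. Every additive invariant, such as algebraic $K$-theory, factors through $U$. Finally, when $\cA$ is smooth and proper we have
\begin{equation}\label{eq:hom}
\Hom(U(\cA),U(\cB))\simeq K_0(\cA^{\mathrm{op}}\otimes\cB)\,,
\end{equation}
with composition given by the tensor product of bimodules.

\section{Gluing permutation lattices}\label{sec:gluing}

Throughout this section, $\Pi$ is a finite group. We first construct, for each prime $p$, a permutation module on which $\Pi$ acts by operators whose denominators are powers of $p$. We then combine two such modules, and use a unit of $\bbZ[\Pi]$ to clear the denominators at both primes.

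The subgroups of \S\ref{sub:Heisenberg} are variants of those used by Brooks--Gornet--Gustafson \cite{BGG} to produce Gassmann triples in finite Heisenberg groups. The idea of making two different identifications at two different primes is familiar from counterexamples in the theory of integral group rings, such as \cite{Hertweck,EM}.

\subsection{Heisenberg groups}\label{sub:Heisenberg}
Let $p$ be a prime and $F:=\bbF_{p^2}$. Choose a finite dimensional $F$-linear representation $Y$ of $\Pi$, and a vector $w\in Y$ with trivial stabilizer. The regular representation always provides such a pair. We allow $p$ to divide $|\Pi|$.

Put $M:=Y\times Y$. The group $\Pi$ acts diagonally on $M$, and the additive group of $F$ acts by
$$\alpha_x(y,b):=(y+xb,b)\qquad\qquad x\in F\,.$$
These two actions commute. Consider the groups
$$N:=M\rtimes F\qquad\text{and}\qquad\Gamma:=M\rtimes(F\times\Pi)=N\rtimes\Pi\,,$$
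and the projection $\pi:\Gamma\to\Pi$. The group $N$ is a $p$-group. Since $x\mapsto x^p$ is additive and $F$ fixes $Y\times 0$ pointwise, the set
$$L:=\{(x^pw,0)\cdot x\,|\,x\in F\}$$
is a subgroup of $N$, isomorphic to $F$.

\begin{lemma}\label{lem:normalizer}
The normalizer of $L$ in $\Gamma$ is contained in $N$.
\end{lemma}
\begin{proof}
Let $g=(y,b)\cdot x'\cdot c$, with $(y,b)\in M$, $x'\in F$ and $c\in\Pi$. Conjugation by $g$ sends $(x^pw,0)\cdot x$ to $(x^p\,cw-xb,0)\cdot x$. Hence, if $g$ normalizes $L$, we have $x^p(cw-w)=xb$ for every $x\in F$. Taking $x=1$ gives $b=cw-w$. Taking then $x\notin\bbF_p$ gives $b=0$. Therefore $cw=w$, and so $c=1$.
\end{proof}

\begin{lemma}\label{lem:away}
The $N$-modules $\bbZ[1/p][N/F]$ and $\bbZ[1/p][N/L]$ are isomorphic.
\end{lemma}
\begin{proof}
The subgroup $M$ is a set of representatives for both coset spaces. Hence both modules identify with the commutative group ring $\bbZ[1/p][M]$, on which $M$ acts by multiplication. Let us write $[y,b]$ for its basis elements. An element $x\in F$ acts on the first module by the ring automorphism $\alpha_x$. Since $xL=(-x^pw,0)L$, it acts on the second one by $z\mapsto[-x^pw,0]\,\alpha_x(z)$. It suffices then to find a unit $\theta\in\bbZ[1/p][M]$ such that
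\begin{equation}\label{eq:theta}
[-x^pw,0]\,\alpha_x(\theta)=\theta\qquad\qquad x\in F\,,
\end{equation}
because multiplication by $\theta$ will be the required isomorphism.

Put $e_Y:=|Y|^{-1}\sum_{y\in Y}[y,0]$ and, for every $\bbF_p$-hyperplane $W\subset Y$, put
$$e_W:=|W|^{-1}\sum_{y\in W}[y,0]-e_Y\,.$$
The kernel of a complex character of $Y$ is either $Y$ or a hyperplane. Hence these elements are orthogonal idempotents with sum $1$. They are fixed by every $\alpha_x$, and $e_W[y,0]=e_W$ for $y\in W$, including when $W=Y$.

For each $W$ there exists a vector $b_W\in Y$ such that
\begin{equation}\label{eq:bW}
xb_W-x^pw\in W\qquad\qquad x\in F\,.
\end{equation}
When $W=Y$, take $b_W=0$. Otherwise, write $W$ as the kernel of an $\bbF_p$-linear form $\lambda$, and choose $y_1\in Y$ with $\lambda(y_1)\neq 0$. The $\bbF_p$-bilinear form $(x,t)\mapsto\lambda(xty_1)$ on $F$ is non-degenerate. Therefore the $\bbF_p$-linear form $x\mapsto\lambda(x^pw)$ is equal to $x\mapsto\lambda(xty_1)$ for some $t\in F$, and we take $b_W:=ty_1$.

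The element $\theta:=\sum_W e_W[0,b_W]$ is a unit, with inverse $\sum_W e_W[0,-b_W]$. The left-hand side of \eqref{eq:theta} is $\sum_W e_W[xb_W-x^pw,b_W]$, which equals $\theta$ by \eqref{eq:bW}.
\end{proof}

Let us grade $\bbQ[\Gamma/L]$ and $\bbQ[\Gamma/F]$ by the set $\Pi$, giving degree $\pi(g)$ to the cosets $gL$ and $gF$.

\begin{proposition}\label{prop:operators}
There exist $\Gamma$-linear automorphisms $R_c$ of $\bbQ[\Gamma/L]$, indexed by $c\in\Pi$, and a power $d$ of $p$, with the following properties:
\begin{itemize}
\item[(i)] We have $R_1=\id$ and $R_{c'}\circ R_c=R_{cc'}$.
\item[(ii)] The operator $R_c$ maps the component of degree $a$ to that of degree $ac$.
\item[(iii)] The operator $dR_c$ maps $\bbZ[\Gamma/L]$ into itself.
\end{itemize}
\end{proposition}
\begin{proof}
Since $\Pi$ centralizes $F$, the right translations $gF\mapsto gcF$ are well-defined automorphisms of the $\Gamma$-set $\Gamma/F$. They satisfy (i) and (ii). By inducing the isomorphism of Lemma \ref{lem:away} from $N$ to $\Gamma$, we obtain a degree preserving isomorphism $\bbZ[1/p][\Gamma/F]\simeq\bbZ[1/p][\Gamma/L]$. Let $R_c$ be the transport of the right translation by $c$. The matrices of the $R_c$ have entries in $\bbZ[1/p]$, which gives (iii).
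\end{proof}

\subsection{Two primes}\label{sub:two}
Let $p\neq q$ be primes. We perform the construction of \S\ref{sub:Heisenberg} twice, and use the subscript $1$ for the objects attached to $p$ and the subscript $2$ for those attached to $q$. In particular, the integers $d_1$ and $d_2$ are coprime. Consider the fiber product
\begin{equation}\label{eq:G}
G:=\Gamma_1\times_\Pi\Gamma_2=(N_1\times N_2)\rtimes\Pi=(M_1\times M_2)\rtimes(F_1\times F_2\times\Pi)
\end{equation}
and, for every $s\in\Pi$, the subgroup
$$H_s:=L_1\times sL_2s^{-1}\subsetneq N_1\times N_2\,.$$

\begin{proposition}\label{prop:gluing}
Let $s\in\Pi$ be a non-trivial element. Assume that there exists a unit $u\in\bbZ[\Pi]$ such that
\begin{equation}\label{eq:congruences}
u\equiv 1 \pmod{d_1}\qquad\text{and}\qquad u\equiv s^{-1}\pmod{d_2}\,.
\end{equation}
Then $(G,H_1,H_s)$ is an integral Gassmann triple.
\end{proposition}
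\begin{proof}
Suppose that $(g_1,g_2)\in G$ conjugates $H_1$ to $H_s$. Then $g_1$ normalizes $L_1$ and $s^{-1}g_2$ normalizes $L_2$. Lemma \ref{lem:normalizer} gives $\pi_1(g_1)=1$ and $\pi_2(g_2)=s$, which contradicts $\pi_1(g_1)=\pi_2(g_2)$. Hence $H_1$ and $H_s$ are not conjugate.

For $t\in\Pi$, consider the $G$-set
$$X_t:=\{(g_1L_1,g_2L_2)\in\Gamma_1/L_1\times\Gamma_2/L_2\,|\,\pi_2(g_2)=\pi_1(g_1)t\}\,.$$
It is the orbit of the point $(L_1,tL_2)$, because $(g_1,g_2t^{-1})$ belongs to $G$. The stabilizer of this point is $H_t$, so that $X_t\simeq G/H_t$.

Given $c,c'\in\Pi$, let $R_{c,c'}:=R_c\otimes R_{c'}$. This is a $G$-linear automorphism of
$$\bbQ[\Gamma_1/L_1]\otimes\bbQ[\Gamma_2/L_2]=\bigoplus_{t\in\Pi}\bbQ[X_t]\,.$$
By Proposition \ref{prop:operators}(ii), it maps $\bbQ[X_t]$ to $\bbQ[X_{c^{-1}tc'}]$. Write $u=\sum_c u_c c$ and $u^{-1}=\sum_c v_c c$, and define
\begin{align*}
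\Phi&:=\sum_{c\in\Pi}u_c\,R_{c,\,cs}:\bbQ[X_1]\too\bbQ[X_s]\,,\\
\Psi&:=\sum_{c\in\Pi}v_c\,R_{c,\,s^{-1}c}:\bbQ[X_s]\too\bbQ[X_1]\,.
\end{align*}
By Proposition \ref{prop:operators}(i), we have
$$\Psi\circ\Phi=\sum_{c,c'}u_cv_{c'}R_{cc',\,cc'}=\id\,,\qquad\Phi\circ\Psi=\sum_{c,c'}v_{c'}u_cR_{c'c,\,s^{-1}c'cs}=\id\,.$$

It remains to check that $\Phi$ and $\Psi$ have integral matrices. This holds term by term. The first tensor factor of $R_{c,cs}$ is the identity when $c=1$. When $c\neq 1$, its denominators divide $d_1$, and $d_1$ divides $u_c$. The second tensor factor is the identity when $c=s^{-1}$. When $c\neq s^{-1}$, its denominators divide $d_2$, and $d_2$ divides $u_c$. Since $d_1$ and $d_2$ are coprime, $u_cR_{c,cs}$ is integral. The same argument applies to $v_cR_{c,s^{-1}c}$, because $u^{-1}\equiv 1 \pmod{d_1}$ and $u^{-1}\equiv s\pmod{d_2}$. Consequently, $\Phi$ restricts to an isomorphism $\bbZ[X_1]\simeq\bbZ[X_s]$.
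\end{proof}

\begin{remark}\label{rk:local}
The unit $u$ was not used to prove that $H_1$ and $H_s$ are not conjugate. Moreover, $R_{1,s}$ is an isomorphism $\bbZ[1/q][X_1]\simeq\bbZ[1/q][X_s]$, and $R_{s^{-1},1}$ is an isomorphism $\bbZ[1/p][X_1]\simeq\bbZ[1/p][X_s]$. Hence the two lattices are always isomorphic at every prime. This proves the assertion of Remark \ref{rk:global}.
\end{remark}

\subsection{Units}
The next two lemmas provide units satisfying \eqref{eq:congruences}.

\begin{lemma}\label{lem:eight}
Let $\Pi=\langle g\rangle$ be cyclic of order $8$, let $s:=g^4$, and let $(p,q)$ be either $(5,3)$ or $(41,17)$. Then, for all powers $d_1$ of $p$ and $d_2$ of $q$, there exists a unit $u\in\bbZ[\Pi]$ satisfying \eqref{eq:congruences}.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive eighth root of unity, and $\varepsilon:=1+\sqrt{2}\in\bbZ[\zeta]^\times$. We have
\begin{align*}
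\varepsilon^4&=17+12\sqrt{2}\equiv-1 \pmod 3\,,&\varepsilon^6&=99+70\sqrt{2}\equiv-1\pmod{10}\,,\\
\varepsilon^8&=577+408\sqrt{2}\equiv-1\pmod{17}\,,&\varepsilon^{10}&=3363+2378\sqrt{2}\equiv 1\pmod{82}\,.
\end{align*}
Put $\eta:=\varepsilon^{12}$ in the first case, and $\eta:=\varepsilon^{40}$ in the second one. Then $\eta\equiv 1\pmod{2p}$ and $\eta\equiv-1\pmod q$. After replacing $\eta$ by $\eta^{(pq)^m}$, with $m$ large, we have $\eta\equiv 1\pmod{2d_1}$ and $\eta\equiv-1\pmod{d_2}$.

The ring $\bbZ[\Pi]$ is the fiber product of $\bbZ[g]/(g^4-1)$ and $\bbZ[g]/(g^4+1)=\bbZ[\zeta]$ over $\bbF_2[g]/(g^4-1)$. Since $\eta\equiv 1\pmod 2$, the pair $u:=(1,\eta)$ is a unit of $\bbZ[\Pi]$. Modulo an odd integer the fiber product becomes a direct product, and $s=s^{-1}$ corresponds to $(1,-1)$. The congruences \eqref{eq:congruences} follow.
\end{proof}

\begin{lemma}\label{lem:commutator}
Assume that $\Pi$ is of one of the following kinds:
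\begin{itemize}
\item[(i)] a non-abelian group of odd order;
\item[(ii)] the dihedral group of order $8$;
\item[(iii)] a non-nilpotent group all of whose proper quotients are nilpotent.
\end{itemize}
Then there exists a non-trivial element $s\in\Pi$ such that, for all coprime positive integers $d_1$ and $d_2$, some unit $u\in\bbZ[\Pi]$ satisfies \eqref{eq:congruences}.
\end{lemma}
\begin{proof}
Write $\bbQ[\Pi]=B\times B'$, where $B'$ is the product of the simple factors which are totally definite quaternion algebras. We claim that there exists a non-trivial element $s\in[\Pi,\Pi]$ whose image in $B'$ is $1$.

In case (i), $\Pi$ has no irreducible complex representation of degree two. In case (ii), $\bbQ[\Pi]\simeq\bbQ^4\times \mathrm{M}_2(\bbQ)$. Hence $B'=0$ in both cases, and any non-trivial commutator will do. In case (iii), the center of $\Pi$ is trivial, since otherwise the quotient by the center, and hence $\Pi$, would be nilpotent. The image of $\Pi$ in a simple factor of $B'$ has an irreducible representation of degree two, so it contains an element of order two. In a division algebra this element must be $-1$, which is central. This image is therefore a proper quotient of $\Pi$, and so it is nilpotent. We can then take for $s$ any non-trivial element of the intersection of the lower central series of $\Pi$. This proves the claim.

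Regard $\SL_1(B)$ as the subgroup $\SL_1(B)\times\{1\}$ of the units of $\bbQ[\Pi]$. It contains $s$. Let $\Omega$ be the set of its finite ad\`elic points which belong to $\widehat{\bbZ}[\Pi]^\times$ and satisfy \eqref{eq:congruences}. This set is open. It contains the point whose component is $s^{-1}$ at the primes dividing $d_2$, and $1$ at the other primes. By \S\ref{sub:classical}(d), $\Omega$ contains a rational point $u$. Both $u$ and $u^{-1}$ belong to $\bbQ[\Pi]\cap\widehat{\bbZ}[\Pi]=\bbZ[\Pi]$.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}

For items (i) and (ii), take $\Pi=C_8$, and take $(p,q)=(5,3)$ and $(p,q)=(41,17)$, respectively. Since $8$ divides $|F_i^\times|$, we can choose $Y_i:=F_i$, with $\Pi$ acting through an embedding $\Pi\subset F_i^\times$, and $w_i:=1$. The group $G$ of \eqref{eq:G} has then order $8p^6q^6$. The last expression in \eqref{eq:G} shows that it is metabelian. By Lemma \ref{lem:eight} and Proposition \ref{prop:gluing}, it is not rigid.

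In the case of item (ii), both primes are congruent to $1$ modulo $8$. Hence $\Pi$ acts on $M_i$ by scalars of the prime field. On each of the three successive quotients of the normal series $0\subset Y_i\times 0\subset M_i\subset N_i$, the group $N_1\times N_2$ acts trivially and $\Pi$ acts by such scalars. Every refinement of this series therefore consists of normal subgroups of $G$. Since $G/(N_1\times N_2)$ is cyclic, $G$ is supersolvable.

For item (iii), let $\ell\in\{p,q\}$ be odd, let $\Pi$ be a non-abelian group of order $\ell^3$, and let $Y_1$ and $Y_2$ be the regular representations. The order of $G$ is then of the form $p^aq^b$. Since $G$ is an extension of the metabelian group $F_1\times F_2\times\Pi$ by the abelian group $M_1\times M_2$, its derived length is at most three. By Lemma \ref{lem:commutator}(i) and Proposition \ref{prop:gluing}, it is not rigid.

\section{Proof of Theorem \ref{thm:main}}

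\subsection{Condition (i) implies condition (ii)}
Let $V\subset G$ be a nilpotent normal subgroup such that $G/V$ is Dedekind and has no element of order $8$. Let $\varphi:\bbZ[G/H]\to\bbZ[G/K]$ be an isomorphism of $\bbZ[G]$-modules. Comparing ranks, we see that $|H|=|K|$.

On $V$-coinvariants, $\varphi$ induces an isomorphism $\bbZ[G/HV]\simeq\bbZ[G/KV]$. Since $G/V$ is Dedekind, the subgroups $HV$ and $KV$ are normal in $G$. They are then the kernels of the actions of $G$ on these two modules, and so they coincide. Put
$$G_0:=HV=KV\qquad\text{and}\qquad A:=G/G_0\,,$$
and write $\overline{g}\in A$ for the class of $g\in G$. By \S\ref{sub:classical}(a), the group $G/V$ is nilpotent and its exponent is not divisible by $8$. Hence $A$ is also Dedekind without elements of order $8$.

Let $\varphi(1\cdot H)=\sum_{gK}n_{gK}\,gK$. The automorphism of the left module $\bbZ[A]$ induced by $\varphi$ is the right multiplication by
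$$u:=\sum_{gK\in G/K}n_{gK}\,\overline{g}\,.$$
Therefore $u$ is a unit of $\bbZ[A]$.

For each prime $p$, choose Sylow $p$-subgroups $S_p\subset H$ and $S'_p\subset K$, and put
$$T_p:=\{\overline{g}\,|\,g\in G\ \text{and}\ gS'_pg^{-1}=S_p\}\subset A\,.$$
We claim that
\begin{equation}\label{eq:support}
\mathrm{supp}_p(u)\subset T_p\,.
\end{equation}
Let $a\in\mathrm{supp}_p(u)$. Since $S_p\subset G_0$, the group $S_p$ permutes the cosets $gK$ with $\overline{g}=a$. The coefficients $n_{gK}$ are constant on its orbits, because $\varphi(1\cdot H)$ is fixed by $H$. Their sum $u_a$ is prime to $p$. Hence $S_p$ fixes one of these cosets, say $gK$. Then $g^{-1}S_pg$ is contained in $K$, and it is a Sylow $p$-subgroup of $K$ because $|H|=|K|$. After multiplying $g$ on the right by an element of $K$, which does not change $\overline{g}$, we have $g^{-1}S_pg=S'_p$. This proves \eqref{eq:support}.

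In particular $T_p$ is non-empty, so it is a left coset of the image in $A$ of the normalizer of $S'_p$. By Lemma \ref{lem:center} below, there exists an element $a_0\in A$ which belongs to all the $T_p$. Choose $g_0\in G$ with $\overline{g}_0=a_0$. For every prime $p$, the Sylow $p$-subgroups of $H$ and of $g_0Kg_0^{-1}$ are then conjugate {\em in $G_0$}. Both of these subgroups map onto the nilpotent group $G_0/V$. Lemma \ref{lem:supplements} below implies that they are conjugate. Hence $G$ is rigid.

\begin{lemma}\label{lem:center}
Let $A$ be a finite Dedekind group without elements of order $8$, and $u$ a unit of $\bbZ[A]$. There exists an element $a_0\in A$ with the following property: for every prime $p$, every coset $T$ of a subgroup of $A$ which contains $\mathrm{supp}_p(u)$ also contains $a_0$.
\end{lemma}
\begin{proof}
By \S\ref{sub:classical}(a), we have $A=A_2\times A_{2'}$, where $A_{2'}$ is abelian of odd order and $A_2$ is as in \S\ref{sub:classical}(c). The two factors have coprime orders, so every coset $T$ is the product of its two projections. If $T$ contains $\mathrm{supp}_p(u)$, then each projection of $T$ contains the support modulo $p$ of the corresponding image of $u$. It suffices therefore to treat the two factors separately.

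When $A=A_2$, we have $u=\pm a_0$ for some $a_0\in A$, and this element has the required property.

Assume now that $A$ is abelian of odd order. We use a standard symmetry of the units of $\bbZ[A]$; compare \cite{CSW}. The unit $v:=u(u^\ast)^{-1}$ satisfies $vv^\ast=1$. Comparing the coefficients of the identity, we get $\sum_a v_a^2=1$. Since $v$ has augmentation $1$, it belongs to $A$. As $|A|$ is odd, we can write $v=a_0^2$, so that $u=a_0^2u^\ast$. Let $T$ be a coset of a subgroup $S$, and assume that $T$ contains $\mathrm{supp}_p(u)$. Choose $a\in\mathrm{supp}_p(u)$. Then $a_0^2a^{-1}$ also belongs to $\mathrm{supp}_p(u)$, and hence $(a_0a^{-1})^2\in S$. Using once more that $|A|$ is odd, we obtain $a_0a^{-1}\in S$. Thus $a_0\in T$.
\end{proof}

The following lemma goes back to Losey and Stonehewer \cite{LS}. We include a proof.

\begin{lemma}\label{lem:supplements}
Let $V$ be a nilpotent normal subgroup of a finite group $G_0$, with $G_0/V$ nilpotent. Let $H,K\subset G_0$ be subgroups with $HV=KV=G_0$. If, for every prime $p$, the Sylow $p$-subgroups of $H$ and $K$ are conjugate in $G_0$, then $H$ and $K$ are conjugate by an element of $V$.
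\end{lemma}
\begin{proof}
Assume first that $V$ is a $p$-group. The Sylow $p$-subgroup of $G_0$ is then normal. By \S\ref{sub:classical}(b), we can write $H=S\rtimes D$ and $K=S'\rtimes D'$, where $S$ and $S'$ are the Sylow $p$-subgroups. Since $G_0=VH$ and $H$ normalizes $S$, the subgroups $S$ and $S'$ are conjugate by an element of $V$. We may therefore assume that $S=S'$.

The subgroups $VD$ and $VD'$ coincide, since both are the preimage of $(G_0/V)_{p'}$. Let $Z$ be the normalizer of $S$ in $VD$. It contains $D$ and $D'$, and both are complements in $Z$ to the normal Sylow subgroup $Z\cap V$. By \S\ref{sub:classical}(b), an element of $Z\cap V$ conjugates $D$ to $D'$. This element normalizes $S$, so it conjugates $H$ to $K$.

In the general case, we apply the above to the quotients $G_0/V_{p'}$. We obtain elements $x_p\in V_p$ such that $x_pHx_p^{-1}V_{p'}=KV_{p'}$. Their product $x$ satisfies $xHx^{-1}V_{p'}=KV_{p'}$ for every $p$. It remains only to observe that
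$$J=\bigcap_p JV_{p'}$$
for every subgroup $J\subset G_0$. Indeed, an element of the right-hand side can be written as $jv$, with $j\in J$ and $v\in V$. We then have $v\in(J\cap V)V_{p'}$ for every $p$. Since $J\cap V$ is the product of its Sylow subgroups, every $p$-component of $v$ belongs to $J$, and so does $v$.
\end{proof}

\subsection{Condition (ii) implies condition (i)}
Assume that $P$ does not satisfy condition (i). By Lemma \ref{lem:sections} below, there is a subgroup $P_1\subset P$ with a quotient $\Pi$ to which Lemma \ref{lem:eight} or Lemma \ref{lem:commutator} applies. Proposition \ref{prop:gluing} then provides an integral Gassmann triple $(V\rtimes\Pi,H,K)$, where $V=N_1\times N_2$ is nilpotent and $H,K$ are proper subgroups of $V$. It remains to pass from $\Pi$ to $P$.

Let $P_1$ act on $V$ through $\Pi$, and consider the group
$$\widetilde{V}:=\{f:P\to V\,|\,f(ax)=a\cdot f(x)\ \text{for all}\ a\in P_1\ \text{and}\ x\in P\}$$
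under pointwise multiplication. It is a direct product of copies of $V$, indexed by $P_1\backslash P$, and hence it is nilpotent. The group $P$ acts on it by $(c\cdot f)(x):=f(xc)$. Put $\widetilde{G}:=\widetilde{V}\rtimes P$. This group permutes the direct factors of $\widetilde{V}$ by conjugation, and the stabilizer of the factor indexed by the trivial coset is $\widetilde{V}\rtimes P_1$.

Evaluation at $1$ gives a surjective homomorphism $\widetilde{V}\rtimes P_1\to V\rtimes\Pi$. Let $\widetilde{H}$ and $\widetilde{K}$ be the preimages of $H$ and $K$. By inflation followed by induction, we obtain $\bbZ[\widetilde{G}/\widetilde{H}]\simeq\bbZ[\widetilde{G}/\widetilde{K}]$. Each of $\widetilde{H}$ and $\widetilde{K}$ contains all the direct factors of $\widetilde{V}$ except the one indexed by the trivial coset. An element conjugating $\widetilde{H}$ to $\widetilde{K}$ would therefore belong to $\widetilde{V}\rtimes P_1$, and its image in $V\rtimes\Pi$ would conjugate $H$ to $K$. This is impossible. Hence $\widetilde{G}$ is not rigid, and condition (ii) fails.

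\begin{lemma}\label{lem:sections}
Let $P$ be a finite group which is not Dedekind or which has an element of order $8$. Then $P$ has a section which is either cyclic of order $8$ or of one of the three kinds listed in Lemma \ref{lem:commutator}.
\end{lemma}
\begin{proof}
We may assume that $P$ has no element of order $8$. If $P$ is not nilpotent, a non-nilpotent quotient of minimal order is of kind (iii). If $P$ is nilpotent, one of its Sylow subgroups is not Dedekind. When this subgroup has odd order, it is of kind (i).

We are left with a non-Dedekind $2$-group of exponent $4$. Let $\Pi$ be a non-Dedekind section of it of minimal order. Choose a non-normal cyclic subgroup $\langle x\rangle\subset\Pi$ and a central element $z$ of order two. Since $\Pi/\langle z\rangle$ is Dedekind, the abelian subgroup $\langle x,z\rangle$ is normal. In particular $z\notin\langle x\rangle$. The subgroup of squares of $\langle x,z\rangle$ is $\langle x^2\rangle$, which is therefore normal as well. The image of $\langle x\rangle$ in $\Pi/\langle x^2\rangle$ is not normal, so minimality gives $x^2=1$.

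As $x$ is not central, there exists $y\in\Pi$ with $yxy^{-1}=xz$. By minimality, $\Pi=\langle x,y\rangle$. The element $y^2$ commutes with $x$ and $y$, so it is central, and its order is at most two. If $y^2\notin\langle z\rangle$, the image of $x$ in the proper quotient $\Pi/\langle y^2\rangle$ would be a non-central element of order two, contradicting minimality. Hence $y^2\in\langle z\rangle$, and $\Pi$ has order $8$. Since it contains a non-central element of order two, it is dihedral.
\end{proof}

\section{Proof of Proposition \ref{prop:dictionary} and Corollary \ref{cor:fields}}

\subsection*{Proof of Proposition \ref{prop:dictionary}}
The $G$-set of $k$-embeddings of $l$ into $E$ is $G/H$, and similarly for $l'$. Hence $l\otimes_kl'$ is a product of fields indexed by the $G$-orbits on $G/H\times G/K$. After base-change to $E$, a finite dimensional $l$-$l'$-bimodule becomes a matrix of $E$-vector spaces indexed by $G/H\times G/K$. Taking dimensions identifies $K_0(l\otimes_kl')$ with the group of $G$-invariant integral matrices, and turns the tensor product of bimodules into the product of matrices. Using \eqref{eq:hom}, we obtain isomorphisms
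$$\Hom_{\NMix(k)}(U(l),U(l'))\simeq\Hom_{\bbZ[G]}(\bbZ[G/H],\bbZ[G/K])$$
which are compatible with identities and composition. This proves that (i) and (ii) are equivalent. The group of correspondences $CH^0(\mathrm{Spec}(l\otimes_kl'))$ has the same description, which gives the equivalence with (iii). The equivalence with (iv) follows from the duality between tori and their character lattices.

\subsection*{Proof of Corollary \ref{cor:fields}}
For item (i), choose a finite Galois extension $E/k$, with group $G$, containing $l=E^H$ and $l'=E^K$. By Proposition \ref{prop:dictionary}, the lattices $\bbZ[G/H]$ and $\bbZ[G/K]$ are isomorphic. In particular the two actions of $G$ have the same kernel, so $l$ and $l'$ have the same normal closure. We may then take $E$ to be this closure. By Theorem \ref{thm:main} the group $G$ is rigid, and so $l$ and $l'$ are $k$-isomorphic.

For item (ii), recall Shafarevich's theorem that every finite solvable group is a Galois group over every global field; see \cite[Thm.~9.6.1]{NSW}. Let $E/k$ be a Galois extension with group $G$, and let $l$ and $l'$ be the fixed fields of the two subgroups of an integral Gassmann triple. They are not $k$-isomorphic, and they satisfy the four conditions of Proposition \ref{prop:dictionary}. As in \cite{Prasad}, the isomorphism of tori induces compatible isomorphisms on ad\`elic points and on $k$-points, and hence an isomorphism of id\`ele class groups. Finally, since $U$ is symmetric monoidal, we have
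$$U(\cA\otimes_kl)\simeq U(\cA)\otimes U(l)\simeq U(\cA)\otimes U(l')\simeq U(\cA\otimes_kl')$$
for every dg category $\cA$. The last assertion follows because algebraic $K$-theory factors through $U$.

\end{document}
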